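# Hawkes fronts of arbitrary speed are Brownian up to exponentially long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hawkes processes on $\varepsilon\mathbb Z$ that approximate a bistable neural field equation. Luçon and Poquet proved that the front position is a Brownian motion with drift on the time scale $\varepsilon^{-1}$. They assumed a symmetric nonlinearity (hence zero speed), the exponential kernel, and a narrow window of interacting neurons. We prove an invariance principle for fronts of any speed, for general exponentially decaying kernels, and for the infinite system without cutoff. It holds for general front-like initial data and on every time scale between $\varepsilon^{-1}$ and $e^{\gamma/\varepsilon}$. We identify the first correction to the speed, and show that it is strictly positive in the setting of Luçon and Poquet.

## 1. Introduction

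### 1.1 Setting

Consider the neural field equation
$$\partial_tu=-u+W*f(u)\tag{1}$$
on $\mathbb R$, under the following assumptions.

**(F)** $f:\mathbb R\to[0,1]$ is $C^3$ with bounded derivatives and $f'>0$. The function $f(s)-s$ has exactly three zeros $a_1<a<a_2$, and $f'(a_i)<1<f'(a)$.

**(W)** $W\ge0$ is even and absolutely continuous, $\int W=1$, and $W'$ is integrable and of bounded variation. Moreover $W(x)\le Ce^{-2\mu|x|}$ for some $\mu>0$.

By Ermentrout and McLeod [EM], (1) has a solution $\phi(x-ct)$ with $\phi\in C^1$ increasing from $a_1$ to $a_2$. The pair $(\phi,c)$ is unique up to translation. We normalise $\int_{-1/2}^{1/2}\phi=a$ and write
$$\phi_p=\phi(\cdot-p),\qquad W_y=W(\cdot-y),\qquad \tau_yh=h(\cdot+y),\qquad m=f'(\phi).$$
The supremum norm is $\|\cdot\|$, and $\Lambda=\log(1/\varepsilon)$.

Neuron $j\in\mathbb Z$ sits at $x_j=\varepsilon j$. Let $\pi_j$ be independent Poisson measures of unit intensity on $\mathbb R_+\times[0,1]$. The Hawkes system is
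$$U_j(t)=e^{-t}U_j(0)+\varepsilon\sum_kW(x_j-x_k)\int_0^te^{-(t-s)}dZ_k(s),\qquad Z_k(t)=\int_0^t\!\!\int_0^1\mathbf 1_{z\le\lambda_k(s)}\pi_k(ds,dz),\tag{2}$$
with rates $\lambda_k(s)=f(U_k(s-))$. The rates are bounded and Lipschitz, so Picard iteration gives a pathwise unique Markov solution for every initial sequence, as in [DFH]. The same applies to the variants of (2) used below.

We identify a state with the step function equal to $U_j(t)$ on $I_j=[x_j-\frac\varepsilon2,x_j+\frac\varepsilon2)$, and denote it by $U_t$. The *position* $X(u)$ of a profile $u$ is the solution $p$ of
$$\int_{p-1/2}^{p+1/2}u=a$$
closest to the origin. We take the positive solution in case of a tie, and $0$ if there is none. Put $X_t=X(U_t)$.

### 1.2 Previous results

Chevallier, Duarte, Löcherbach and Ost [CDLO] derived neural field equations from Hawkes processes on bounded time intervals. Agathe-Nerine [A] treated wandering bumps on the circle.

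For Hawkes fronts, the best result we know is the main theorem of Luçon and Poquet [LP]. They assume that:

- $f$ is convex-concave and symmetric about $a$, so that $c=0$;
- $W$ is the two-sided exponential kernel;
- neurons with $|x_j|>\varepsilon^{-\beta}$ fire at the fixed rates $a_1,a_2$, where $\beta<1/24$;
- the initial profile is within a power of $\varepsilon$ of $\phi$.

They show that $U_{s/\varepsilon}$ is then close in $L^2$, for bounded $s$, to a front whose position converges to $\bar vs+\varrho B_s$. They leave the case $c\ne0$ open, and do not determine whether $\bar v$ vanishes.

For equations driven by small Gaussian noise, stability over exponentially long times is proved in [HH, M]. Laws of large numbers for the phase over such times are known for limit cycles [GPS] and on periodic domains [AM]. See [EFHP] for fluctuations of pushed stochastic fronts. These works do not cover (2).

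### 1.3 New results

Let $S_t$ be the semigroup generated by
$$\mathcal Lh=ch'-h+W*(mh).$$
Lemma 2.1 constructs a nonnegative integrable solution $\psi$ of $c\psi'+\psi=m\,(W*\psi)$ with $\int\psi\phi'=1$. Write $\psi(h)=\int\psi h$, and define the quadratic forms
$$q(h)=\psi\big(W*(f''(\phi)h^2)\big),\qquad H(h)=\psi(\phi'')\psi(h)^2-\int_0^\infty q(S_sh)\,ds.$$
The diffusion and drift constants are
$$\varrho^2=\int\psi(W_y)^2f(\phi(y))\,dy>0,\qquad \bar v=\frac12\int H(W_y)f(\phi(y))\,dy.$$
All these integrals converge (Section 2). In the setting of [LP] they give the constants found there.

Call a bounded Borel function $u_0$ *front-like* if $\limsup_{-\infty}u_0<a<\liminf_{+\infty}u_0$. Such a function has an asymptotic phase $\Theta(u_0)$ under (1), by Lemma 2.3.

**Theorem 1.** *Assume (F) and (W). There are numbers $c_\varepsilon$, depending only on $f,W,\varepsilon$, with*
$$c_\varepsilon=c+\varepsilon\bar v+O(\varepsilon^{3/2}\Lambda^5),$$
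*for which the following holds. Let $u_0$ be front-like. Let the initial states be deterministic and uniformly bounded, with $\big\|W*|U_0-u_0|\big\|\to0$. Then there are $\gamma,\kappa,C,t_0>0$ such that, for any $T=T_\varepsilon\in[\varepsilon^{-1},e^{\gamma/\varepsilon}]$:*

*(a) With probability tending to one, for all $t\in[t_0,T]$,*
$$\sup_{|x|\le T^2}|U_t(x)-\phi(x-X_t)|\le C\big(e^{-\kappa t}+\sqrt{\varepsilon\log T}\big).$$

*(b) For every $s_0\in(0,1)$, in the uniform topology on $s\in[s_0,1]$,*
$$\frac{X_{sT}-\Theta(u_0)-c_\varepsilon sT}{\sqrt{\varepsilon T}}\ \Longrightarrow\ \varrho B_s,$$
*where $B$ is a standard Brownian motion.*

*If $\|U_0-\phi\|\to0$, one may take $u_0=\phi$ and $t_0=s_0=0$.*

When $T\le\varepsilon^{-k}$ for some $k<2$, one may replace $c_\varepsilon$ by $c+\varepsilon\bar v$ in (b). The exponential bound on $T$ is natural: a stretch of bounded length stays silent for a bounded time with probability $e^{-O(1/\varepsilon)}$.

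The next theorem treats the cutoff model of [LP], with the moving window proposed there for $c\neq0$. In (2), take
$$\lambda_j(t)=\begin{cases}a_1,&x_j<ct-\ell,\\ f(U_j(t-)),&|x_j-ct|\le\ell,\\ a_2,&x_j>ct+\ell.\end{cases}$$
Let $U^\ell_t$ be the resulting profile, with the potentials outside the window replaced by $a_1$ and $a_2$.

**Theorem 2.** *Assume (F) and (W). Let $\ell=\varepsilon^{-\beta}$ with $0<\beta<1$, and suppose $\ell^{1/2}\|U_0-\phi\|\to0$. For every $t_f>0$ there are processes $B^\varepsilon\Rightarrow B$ on $[0,t_f]$ such that, in probability,*
$$\sup_{s\le t_f}\big\|U^\ell_{s/\varepsilon}-\phi(\cdot-cs/\varepsilon-\bar vs-\varrho B_s^\varepsilon)\big\|_{L^2}\longrightarrow0.$$

This contains the main theorem of [LP]. Indeed, uniformly Lipschitz data within $O(\varepsilon^{\beta_0})$ of $\phi$ in $L^2$ are within $O(\varepsilon^{2\beta_0/3})$ uniformly, so any $\beta_0>3\beta/4$ works.

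**Theorem 3.** *Assume in addition that $f(a+s)+f(a-s)=2a$, that $f''\le0$ on $[a,\infty)$, and that $W$ is nonincreasing on $\mathbb R_+$. Then $c=0$ and $\bar v>0$.*

Thus, under the assumptions of [LP], spiking noise always makes the quiescent state invade the active one.

**Method and credit.** We work in the supremum norm, where positivity gives a spectral gap for every $c$. This replaces the $L^2$ theory of Lang and Stannat [LS]. Section 2 adapts the barriers of Fife and McLeod [FM] and the squeezing argument of Chen [C]; its stability statements are of a known type and are proved here in the form we need. The use of the isochronal phase follows [GPS, LP].

The phase expansion of Section 4 only controls fluctuations up to times of order about $\varepsilon^{-2}$. To go further, Section 5 shows that the system seen from the front forgets its past. It uses a generalised coupling in the spirit of [HMS].

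Below, $C$ and $\kappa$ are positive constants that depend only on $f,W$ unless stated otherwise, and may change from line to line. We always take $\varepsilon$ sufficiently small.

## 2. The deterministic equation

Let $L=\|f'\|$. The flow $\Phi_t$ of (1) on bounded Borel functions preserves order, commutes with translations, and is $e^{Lt}$-Lipschitz. The precise meaning of $S_th$ is $\tau_{ct}z_t$, where
$$\partial_tz=-z+W*(m(\cdot-ct)z),\qquad z_0=h.$$
Thus $S_t$ is given by a positive kernel, and $S_t\phi'=\phi'$.

Choose $\alpha\in(0,1)$ and $\eta>0$ with $f'\le\alpha$ on $J_i=[a_i-2\eta,a_i+2\eta]$, $i=1,2$. Choose $R_1$ so that $\phi$ is within $\eta$ of its limits outside $[-R_1,R_1]$. Put $\kappa_0=(1-\alpha)/4$, and fix $\nu\in(0,\mu]$ with
$$(|c|+1)\nu\le\kappa_0/2,\qquad \alpha\int W(x)e^{\nu|x|}dx\le1-3\kappa_0.\tag{3}$$

If $z\ge0$ satisfies $\partial_tz\ge-z+m_*W*z$ with $m_*>0$, then
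$$z_t\ge k_t*z_0,\qquad k_t=e^{-t}\sum_{n\ge1}\frac{(m_*t)^n}{n!}W^{*n}.\tag{4}$$
For $t>0$ the function $k_t$ is continuous, and it is strictly positive because $W*W(0)>0$. In particular $\phi'>0$.

The front equation reads $\phi=K*f(\phi)$, where $K=\int_0^\infty e^{-s}\tau_{cs}W\,ds$. Hence $\phi\in C^3_b$ and $\phi'(\pm\infty)=0$. Also
$$\phi-a_1\le\alpha K*(\phi-a_1)+K*\mathbf 1_{[-R_1,\infty)}.$$
Iterating and using (3) gives $\phi(x)-a_1\le Ce^{\nu x}$. Likewise $a_2-\phi(x)\le Ce^{-\nu x}$.

Finally, since $\phi'>0$, we can fix $A\ge 1$ with
$$L\cosh(\nu R_1)\,W*\mathbf 1_{[-R_1,R_1]}\le\kappa_0(1+A\phi').\tag{5}$$
Write $\|h\|_{\nu'}=\sup_x|h(x)|/\cosh(\nu'x)$.

**Lemma 2.1.** *There is $0\le\psi\in W^{1,1}(\mathbb R)$ with $\psi(\phi')=1$, $\psi S_t=\psi$ and $c\psi'+\psi=m\,(W*\psi)$, such that for $\nu'\in\{0,\nu/2,\nu\}$,*
$$|\psi(h)|\le C\|h\|_{\nu'},\qquad\|S_th-\psi(h)\phi'\|_{\nu'}\le Ce^{-\kappa t}\|h\|_{\nu'}.$$

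*Proof.* Let $\omega=\cosh(\nu'x)$. By (3) and (5), $\mathcal L\omega\le-\kappa_0\omega+\kappa_0A\phi'$. Comparison gives
$$S_t\omega\le e^{-\kappa_0t}\omega+A\phi'.$$
The seminorm
$$\mathcal N(h)=\inf\{r+2A\delta:\ r,\delta\ge0,\ |h-p\phi'|\le r\phi'+\delta\omega\text{ for some }p\in\mathbb R\}$$
is equivalent to $\inf_p\|h-p\phi'\|_{\nu'}$. Fix $t_1$ with $e^{-\kappa_0t_1}=1/4$. We show that $S_{t_1}$ strictly contracts $\mathcal N$.

If $|h|\le\omega$, the preceding bound gives $\mathcal N(S_{t_1}h)\le\frac34\cdot2A$.

If $|h|\le\phi'$, we may assume $\int_0^1h\ge0$, by changing the sign of $h$. Choose a compact interval outside which $\phi'\le1/(8A)$. By (4), $S_{t_1}(\phi'+h)\ge2\iota\phi'$ on this interval, with $\iota\in(0,\frac12]$ independent of $h$. Therefore, on all of $\mathbb R$,
$$(2\iota-1)\phi'-\frac{\iota}{4A}\le S_{t_1}h\le\phi'.$$
Taking $p=\iota$ gives $\mathcal N(S_{t_1}h)\le1-\iota/2$.

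A function bounded in modulus by $r\phi'+\delta\omega$ is a sum of two functions bounded by $r\phi'$ and $\delta\omega$. Hence $\mathcal N(S_{t_1}h)\le(1-\iota/2)\mathcal N(h)$ for all $h$.

It follows that $S_{nt_1}h=p_n\phi'+O(e^{-\kappa n}\|h\|_{\nu'})$. Applying $S_{t_1}$ shows that $p_{n+1}-p_n$ obeys the same bound. This proves both estimates, with $\psi(h)=\lim p_n$. The functional $\psi$ is a norm limit of the positive measures $h\mapsto S_th(0)/\phi'(0)$. So it is a positive measure, and it is invariant under $S_t$.

Apply $\psi$ to Duhamel's formula
$$S_th=e^{-t}\tau_{ct}h+\int_0^te^{-s}S_{t-s}W*(m\,\tau_{cs}h)\,ds$$
and let $t\to\infty$. This gives $\psi=\int_0^\infty e^{-s}\tau_{-cs}\big(m\,(W*\psi)\big)ds$. The regularity and the adjoint equation follow. ∎

Differentiating the front equation twice gives $\mathcal L\phi''=-W*(f''(\phi)\phi'^2)$, so $q(\phi')=0$. Lemma 2.1 then yields $|q(S_sh)|\le Ce^{-\kappa s}\|h\|_{\nu/2}^2$. Consequently
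$$|H(h)|\le C\|h\|_{\nu/2}^2,\qquad H(S_th)=H(h)+\int_0^tq(S_sh)\,ds.\tag{6}$$
Since $\|W_y\|_{\nu/2}\le Ce^{-\nu|y|/2}$, the constants $\varrho$ and $\bar v$ are finite.

Put $\operatorname{dist}(u)=\inf_p\|u-\phi_p\|$. Define $\Theta(u)$, when it exists, by $\|\Phi_tu-\phi_{\Theta(u)+ct}\|\to0$. Clearly $\Theta(\tau_{-p}u)=\Theta(u)+p$. We use repeatedly that
$$\min(|p-p'|,1)\le C\|\phi_p-\phi_{p'}\|.$$

**Lemma 2.2.** *There is $t_2>0$ such that, if $\operatorname{dist}(u)$ is small enough, then $\Theta(u)$ exists and*
$$\operatorname{dist}(\Phi_{t_2}u)\le\tfrac12\operatorname{dist}(u),\qquad\|\Phi_tu-\phi_{\Theta(u)+ct}\|\le Ce^{-\kappa t}\operatorname{dist}(u).$$
*Moreover, for $\|v\|\le\delta$ and $\delta$ small,*
$$\Theta(\phi+v)=-\psi(v)+\tfrac12H(v)+O(\delta^3\log^2\delta).\tag{7}$$

*Proof.* Let $v_t=\tau_{ct}\Phi_t(\phi+v)-\phi$ and $N(v)=f(\phi+v)-f(\phi)-mv$. Then
$$v_t=S_tv+\int_0^tS_{t-s}W*N(v_s)\,ds.$$
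For fixed $t$, Lemma 2.1 gives
$$\|\phi+v_t-\phi_{-\psi(v)}\|\le Ce^{-\kappa t}\|v\|+C_t\|v\|^2.$$
This proves the contraction for large $t_2$. Next choose $p_n$ with $\|\Phi_{nt_2}u-\phi_{p_n}\|\le2^{1-n}\operatorname{dist}(u)$. Then $|p_{n+1}-p_n-ct_2|\le C2^{-n}\operatorname{dist}(u)$, which gives the second assertion.

In particular $\|v_t\|\le C\delta$ for all $t$, so $\|v_t-S_tv\|\le Ct\delta^2$. Hence, for $t\ge1$,
$$\psi(v_t)=\psi(v)+\tfrac12\int_0^tq(S_sv)\,ds+O(t^2\delta^3).$$
Take $t=2\kappa^{-1}\log(1/\delta)$ and write $\Theta=\Theta(\phi+v)=O(\delta)$. The left side equals
$$\psi(\phi_\Theta-\phi)+O(\delta^3)=-\Theta+\tfrac12\psi(\phi'')\Theta^2+O(\delta^3).$$
Thus $\Theta=-\psi(v)+O(\delta^2)$. Substituting this into the square gives (7). ∎

**Lemma 2.3.** *$\Theta(u_0)$ exists for every front-like $u_0$.*

*Proof.* For $\delta\le\eta$, inequality (5) shows that
$$\phi\big(x-ct-p\pm A\delta(1-e^{-\kappa_0t})\big)\pm\delta e^{-\kappa_0t}\tag{8}$$
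are a supersolution $(+)$ and a subsolution $(-)$ of (1).

By Fatou's lemma and comparison, $\sup\Phi_tu_0$ and $\limsup_{-\infty}\Phi_tu_0$ are bounded above by the solutions of $\dot y=f(y)-y$ with the same initial values. Their upper limits as $t\to\infty$ are therefore at most $a_2$ and $a_1$. Symmetric lower bounds hold. So after a finite time the solution lies between two barriers (8).

Put $w_t=\tau_{ct}\Phi_tu_0$ and
$$p_+=\sup\{p:\|(w_t-\phi_p)^+\|\to0\},\qquad p_-=\inf\{p:\|(\phi_p-w_t)^+\|\to0\}.$$
Both are finite and attained, and $p_+\le p_-$. It suffices to show that they are equal.

Suppose $p_+<p_-$. Truncating $w_t$ to $[\phi_{p_-},\phi_{p_+}]$ changes it by $o(1)$ uniformly. Along some sequence $t\to\infty$, one of the two gaps, say the lower one, has integral over $[0,1]$ bounded away from zero. By (4), along this sequence,
$$w_{t+1}\ge\phi_{p_-}+g-o(1),$$
where $g>0$ is a fixed continuous function. Since $\phi'(\pm\infty)=0$, we have $\phi_{p_-}+g\ge\phi_{p_--h}-h/(2A)$ for small $h>0$. The subsolution (8) now gives $p_-\le p_--h/2$, a contradiction. The upper gap is treated symmetrically. ∎

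## 3. Tracking the front

For $x\in I_j$ write $\lfloor x\rceil=x_j$. Put $W_k^\varepsilon(x)=W(\lfloor x\rceil-x_k)$ and $d\bar Z_k=dZ_k-\lambda_kdt$. Then
$$dU_t=\big(-U_t+W*f(U_t)+e_t\big)dt+\varepsilon\sum_kW_k^\varepsilon\,d\bar Z_k,$$
where $e_t=\varepsilon\sum_kW_k^\varepsilon f(U_k(t))-W*f(U_t)$. For every state,
$$\|e_t\|\le C\varepsilon,\qquad\sup_y|\psi(\tau_ye_t)|\le C\varepsilon^2.\tag{9}$$

Indeed, $g=W*f(U_t)$ and $g'$ are uniformly bounded and Lipschitz. Since $W'$ has bounded variation, the midpoint rule gives $e_t=g(\lfloor\cdot\rceil)-g+O(\varepsilon^2)$. For the second bound, replace $\psi(\cdot-y)$ by its mean on each $I_j$. This costs $C\varepsilon^2\int|\psi'|$, and the mean of $e_t$ on each $I_j$ is $O(\varepsilon^2)$.

**Lemma 3.1.** *Take any predictable rates in $[0,1]$ and any set of indices $k$. Let*
$$\zeta_t=\varepsilon\sum_kW_k^\varepsilon\int_0^te^{-(t-s)}d\bar Z_k(s).$$
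*For $R,T\ge1$ and $0<\delta\le1$,*
$$\mathbb P\Big(\sup_{t\le T,\,|x|\le R}|\zeta_t(x)|>\delta\Big)\le CRTe^{-\kappa\delta^2/\varepsilon}.$$

*Proof.* For $t\le n+1$ let
$$M_t(x)=\varepsilon\sum_kW(x-x_k)\int_0^te^{s-n-1}d\bar Z_k(s).$$
For $t\in[n,n+1]$ we have $|\zeta_t(x)|\le e|M_t(\lfloor x\rceil)|$.

By (W), the martingales $M(x)$ and $\partial_xM(x)$ have jumps and predictable brackets at most $C\varepsilon$. The exponential martingale and Doob's inequality give, for either one,
$$\mathbb E\exp\big(z\sup_t|\cdot|\big)\le Ce^{C\varepsilon z^2},\qquad0\le z\le2/\varepsilon.$$
On a unit interval $I$ we have $\sup_I|M_t|\le\int_I(|M_t|+|\partial_xM_t|)$. By Jensen's inequality, the same exponential bound holds for $\sup_{t,\,x\in I}|M_t(x)|$ when $z\le1/\varepsilon$. Apply Markov's inequality with $z=\kappa\delta/\varepsilon$, and sum over unit squares. ∎

We need three elementary facts about $X$. Suppose $|u-\phi_p|\le\delta$ on $[-R,R]$, where $\delta$ is small and $|p|\le R-3$. The moving average of $u$ has slope bounded below on $[p-1,p+1]$, and differs from $a$ elsewhere in $[-R+1,R-1]$. Therefore:

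- **(X1)** $|X(u)-p|\le C\delta$.
- **(X2)** $|X(u)-X(w)|\le C\sup_{[-R,R]}|u-w|$ for two such profiles.
- **(X3)** $X(\tau_yu)=X(u)-y$ if $|p|,|y|\le R/4$ and $R\ge12$.

Fix $\delta_0>0$ small enough for Lemma 2.2 and for the finitely many conditions below that a constant multiple of $\delta_0$ be small. The constants in those conditions do not depend on $\delta_0$.

The process $U$ is not uniformly close to a front on the whole line. We compare it with a *shadow* that is. Given $R$ and $\delta$, let $\zeta^R$ be the sum in Lemma 3.1 over $|x_k|\le R$, and let $\sigma=\inf\{t:\|\zeta_t^R\|>\delta\}$. Take a bounded $V_0$ that agrees with $U_0$ on $[-R,R]$, and solve
$$dV_t=\big(-V_t+W*f(V_t)+e_t\big)dt+\mathbf 1_{t\le\sigma}\,\varepsilon\sum_{|x_k|\le R}W_k^\varepsilon\,d\bar Z_k.$$
Here $e_t$ and $\bar Z_k$ are those of the true system $U$.

**Lemma 3.2.** *There is $C_*$ with the following property. Let $\sqrt\varepsilon\le\delta\le\delta_0$, $T\ge1$, $r\ge\max(C_*T,\Lambda^2)$ and $R\ge2r$.*

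*(i) Almost surely, $\|V_{s+t}-\Phi_tV_s\|\le4\delta e^{Lt}$ for all $s,t\ge0$. There is an event $\mathcal E$ with*
$$\mathbb P(\mathcal E^c)\le CRTe^{-\kappa\delta^2/\varepsilon}+Ce^{-\kappa r}$$
*on which $\sigma\geq T$ and $|U_t(x)-V_t(x)|\le\delta$ for $t\le T$, $|x|\le R-r$.*

*(ii) Suppose $|U_0-\phi|\le d_0\le\delta_0$ on $[-R,R]$, and take $V_0=\phi$ outside this interval. Then $\theta_t=\Theta(V_t)$ exists, $|\theta_0|\le Cd_0$, and almost surely*
$$\|V_t-\phi_{\theta_t}\|\le C(d_0e^{-\kappa t}+\delta),\qquad|\theta_{t+s}-\theta_t-cs|\le C(d_0+\delta+\delta s).$$
*On $\mathcal E$, for all $t\le T$,*
$$|X_t-\theta_t|+\sup_{|x|\le R-r}|U_t-\phi_{X_t}|\le C(d_0e^{-\kappa t}+\delta).$$

*Proof.* (i) In the mild equation for $V$, the noise and $e$ together contribute at most $\delta+C\varepsilon\le2\delta$. Restarted at time $s$, they contribute at most $4\delta$. Gronwall's lemma gives the first claim.

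To bound $\mathbb P(\sigma<T)$, use Lemma 3.1 on $|x|\le3R$. Outside this interval,
$$|\zeta^R_t|\le Ce^{-4\mu R}\varepsilon\sum_{|x_k|\le R}(Z_k(T)+T),$$
and Markov's inequality suffices.

On $\{\sigma\geq T\}$, the noise terms in the mild equations for $U$ and $V$ differ by at most $Ye^{\mu|x|}$, where
$$Y=C\varepsilon\sum_{|x_k|>R}e^{-\mu|x_k|}(Z_k(T)+T),\qquad\mathbb EY\le CTe^{-\mu R}.$$
Since $0\le f\le1$, the quantity $z_t=\sup_xe^{-\mu|x|}|f(U_t)-f(V_t)|$ satisfies
$$z_t\le e^{-\mu R}+LY+C\int_0^tz_s\,ds.$$
Hence $|U_t-V_t|\le C(e^{-\mu R}+Y)e^{CT+\mu|x|}$ on $[-R,R]$. Except with probability $CTe^{-\mu r/2}$, we have $Y\le e^{-\mu R+\mu r/2}$. For large $C_*$, the difference on $|x|\le R-r$ is then at most $e^{-\mu r/4}\le\delta$.

(ii) Part (i) and Lemma 2.2 give $\operatorname{dist}(V_{t+t_2})\le\frac12\operatorname{dist}(V_t)+C\delta$. This yields the bound on $V_t-\phi_{\theta_t}$. For $s\le1$ it follows that
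$$|\theta_{t+s}-\theta_t-cs|\le C(d_0e^{-\kappa t}+\delta),$$
and we sum this estimate. In particular $|\theta_t|\le r-3$ for $t\le T$, so (X1) gives the last claim. ∎

**Lemma 3.3 (locality).** *Drive all systems by the same Poisson measures.*

*(i) Let $\tilde U$ solve (2) with predictable rates $\tilde\lambda_j\in[0,1]$. Suppose that $\tilde\lambda_j(t)=f(\tilde U_j(t-))$ and $\tilde U_j(0)=U_j(0)$ for $|x_j|\le R$. For these $j$,*
$$\mathbb E|U_j(t)-\tilde U_j(t)|\le Ce^{Ct-\mu(R-|x_j|)}.$$

*(ii) The true systems started from $u$ and $w$ have the same spikes for all time, with probability at least $1-L\sum_j|u_j-w_j|$.*

*Proof.* (i) The quantities $z_j=\mathbb E|\lambda_j-\tilde\lambda_j|$ satisfy
$$z_j(t)\le\mathbf 1_{|x_j|>R}+L\int_0^t\varepsilon\sum_kW(x_j-x_k)z_k(s)\,ds.$$
Apply Gronwall's lemma to $\sup_je^{-\mu|x_j|}z_j$, and insert the result in (2).

(ii) Start $U$ from $u$. As long as the spikes agree, the other system is $U_j(t)+e^{-t}(w_j-u_j)$. The expected total number of Poisson points lying between the values of $f$ at these two potentials is at most $L\sum_j|u_j-w_j|$. ∎

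## 4. The phase on polynomial time scales

**Proposition 4.1.** *Suppose $|U_0-\phi|\le d_0\le\delta_0$ on $[-2\varepsilon^{-3},2\varepsilon^{-3}]$. There is a martingale $(M_n)$, with $M_0=0$ and increments bounded by $C\sqrt\varepsilon\Lambda$, with the following property. Outside an event of probability $Ce^{-\kappa\Lambda^2}$, for all $t\le\varepsilon^{-2}$,*
$$\begin{aligned}|X_t-(c+\varepsilon\bar v)t-M_{\lfloor t\rfloor}|&\le C\big(d_0+\sqrt\varepsilon\Lambda^3+t\varepsilon^{3/2}\Lambda^5\big),\\ |\langle M\rangle_{\lfloor t\rfloor}-\varepsilon\varrho^2t|&\le C\big(\varepsilon\Lambda^2+t\varepsilon^{3/2}\Lambda^3\big).\end{aligned}$$

*Proof.* Use Lemma 3.2 with $\delta=\sqrt\varepsilon\Lambda$, $T=\varepsilon^{-2}+1$, $r=\varepsilon^{-3}$ and $R=2r$. Let $\mathbb E_n$ and $\mathbb P_n$ denote conditioning on the past up to time $n$.

Fix an integer $n\in[\Lambda^2,\varepsilon^{-2}]$. For $t\in[0,1]$ put
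$$v_t=\tau_{\theta_n+ct}V_{n+t}-\phi,\qquad h_{k,t}=\tau_{\theta_n+ct}W_k^\varepsilon.$$
Then $\|v_t\|\le C\delta$ almost surely. Variation of constants gives
$$v_t=y_t+\int_0^tS_{t-s}\big(W*N(v_s)+\tau_{\theta_n+cs}e_{n+s}\big)ds,$$
where
$$y_t=S_tv_0+\xi_t,\qquad\xi_t=\varepsilon\sum_{|x_k|\le R}\int_0^tS_{t-s}h_{k,s}\,\mathbf 1_{n+s\le\sigma}\,d\bar Z_k(n+s).$$
By (9), $\|v_t-y_t\|\le C\delta^2$, so $y_t$ and $\xi_t$ are $O(\delta)$. Using (9) again,
$$\psi(v_1)=\psi(v_0)+\psi(\xi_1)+\tfrac12\int_0^1q(y_t)\,dt+O(\delta^3).$$
Now $\theta_{n+1}-\theta_n-c=\Theta(\phi+v_1)-\Theta(\phi+v_0)$. So (7) gives
$$\theta_{n+1}-\theta_n-c=-\psi(\xi_1)+\frac12\Big[H(y_1)-H(y_0)-\int_0^1q(y_t)\,dt\Big]+O(\delta^3\Lambda^2).\tag{10}$$

Expand the bracket using $y_t=S_tv_0+\xi_t$. The terms without $\xi$ cancel by (6). The terms linear in $\xi$ have conditional mean zero, and so does $\psi(\xi_1)$.

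For the quadratic terms we use Itô's isometry. It applies because $q$ and $H$ are norm limits of integrals of squares of linear functionals. Write $\lambda'_k=\lambda_k(n+s)\mathbf 1_{n+s\le\sigma,\,|x_k|\le R}$. The conditional mean of the bracket is
$$\varepsilon^2\,\mathbb E_n\sum_k\int_0^1\Big[H(S_{1-s}h_{k,s})-\int_s^1q(S_{t-s}h_{k,s})\,dt\Big]\lambda'_k\,ds=\varepsilon^2\,\mathbb E_n\sum_k\int_0^1H(h_{k,s})\lambda'_k\,ds,$$
again by (6).

For $y\in I_k-\theta_n-cs$ we have
$$\|h_{k,s}-W_y\|\le C\varepsilon,\qquad\|h_{k,s}\|_{\nu/2}+\|W_y\|_{\nu/2}\le Ce^{-\nu|y|/2}.$$
Hence $|H(h_{k,s})-H(W_y)|\le C\varepsilon e^{-\nu|y|/2}$. On $\mathcal E$ we also have $\lambda'_k=f(\phi(y))+O(\delta)$ whenever $|y|\le r/2$. Therefore
$$\mathbb E_n(\theta_{n+1}-\theta_n)=c+\varepsilon\bar v+O\big(\delta^3\Lambda^2+\mathbb P_n(\mathcal E^c)\big).$$
By (10), $\theta_{n+1}-\theta_n-c=-\psi(\xi_1)+O(\delta^2)$. The same Riemann sum, with $\psi(\cdot)^2$ in place of $H$, gives
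$$\operatorname{Var}_n(\theta_{n+1}-\theta_n)=\varepsilon\varrho^2+O\big(\delta^3+\mathbb P_n(\mathcal E^c)\big).$$

Let $M_{n+1}-M_n=\theta_{n+1}-\mathbb E_n\theta_{n+1}$ for $n\ge\Lambda^2$, and $0$ otherwise. By Doob's inequality, $\sup_n\mathbb P_n(\mathcal E^c)\le\varepsilon^2$ except with probability $\varepsilon^{-2}\mathbb P(\mathcal E^c)$. Sum the last two displays over $n$. Lemma 3.2(ii) bounds the contribution of the times before $\Lambda^2$, of noninteger times, and of $X_t-\theta_t$. ∎

## 5. Loss of memory in the frame of the front

Put
$$b=\lceil\varepsilon^{-3/2}\rceil,\qquad r_0=\varepsilon^{-2},\qquad R_0=\varepsilon^{-4}.$$
We write $\mathfrak e$ for any quantity that is uniformly $O(e^{-\kappa/\varepsilon})$. Let $\mathcal G(R)$ be the set of states with $|u-\phi|\le\delta_0$ on $[-R,R]$. Define the recentring map and a Markov operator by
$$\mathsf Ru=\tau_{\lfloor X(u)\rceil}u,\qquad\mathsf PF(u)=\mathbb E_uF(\mathsf RU_b).$$

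In this section Lemma 3.2 is applied with $\delta$ a sufficiently small constant, unless stated otherwise. With $r=r_0/8$ it gives
$$\mathbb P_u\big(\mathsf RU_t\notin\mathcal G(R-r_0/4)\big)=\mathfrak e\tag{11}$$
for $u\in\mathcal G(R)$, $R_0\le R\le3R_0$ and $\Lambda^2\le t\le b$.

### A contracting coupling

Let $g(s,s')$ be the point of the interval $[f(s)-\alpha|s-s'|,\,f(s)+\alpha|s-s'|]$ closest to $f(s')$. It is Lipschitz and lies between $f(s)$ and $f(s')$. Moreover,
$$|g-f(s)|\le\alpha|s-s'|,\qquad|g-f(s')|\le L|s-s'|,\qquad g=f(s')\ \text{ if }s,s'\in J_i\text{ for the same }i.\tag{12}$$

Suppose $\tilde U$ solves (2) with rates $\tilde\lambda$ and the same Poisson measures as $U$. Then $D=\tilde U-U$ satisfies
$$D_j(t)=e^{-t}D_j(0)+\int_0^te^{-(t-s)}\varepsilon\sum_kW(x_j-x_k)(\tilde\lambda_k-\lambda_k)\,ds+(\tilde\zeta_t-\zeta_t)(x_j).\tag{13}$$
The last term has second moment
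$$\varepsilon^2\sum_kW(x_j-x_k)^2\int_0^te^{-2(t-s)}\mathbb E|\tilde\lambda_k-\lambda_k|\,ds.\tag{14}$$
Counting the discrepant spikes in (2) also gives
$$\mathbb E|D_j(t)|\le e^{-t}|D_j(0)|+\int_0^te^{-(t-s)}\varepsilon\sum_kW(x_j-x_k)\,\mathbb E|\tilde\lambda_k-\lambda_k|\,ds.\tag{15}$$
Finally, by (3),
$$\alpha\varepsilon\sum_kW(x_k)e^{\nu|x_k|}\le1-2\kappa_0.\tag{16}$$

Call $u,w\in\mathcal G(R_0)$ *twins* if $|u-\tau_yw|\le e^{-1/\varepsilon}$ on $[-R_0,R_0]$ for some $y\in\{0,\pm\varepsilon\}$.

**Lemma 5.1.** *Let $R_0\le R\le2R_0$. Let $F$ be measurable, with $|F|\le b$ and $|F(u)-F(w)|\le\chi$ for all twins $u,w$. Then*
$$\operatorname{osc}_{\mathcal G(R+r_0)}\mathsf PF\le(1-\Lambda^{-C})\operatorname{osc}_{\mathcal G(R)}F+\chi+\mathfrak e.$$

*Proof.* **Step 1: relaxation.** Run independent copies from two states of $\mathcal G(R+r_0)$ for time $\Lambda^2$, and recentre them. By (11), the resulting states $u,w$ lie in $\mathcal G(R+3r_0/4)$ with probability $1-\mathfrak e$.

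Apply Lemma 3.2 also with radius $3\Lambda^3$, with $r=\Lambda^3$, and with $\delta$ a large multiple of $\sqrt{\varepsilon\log\Lambda}$. With probability at least $1/2$,
$$|u-w|\le\delta':=C\sqrt{\varepsilon\log\Lambda}\quad\text{on }[-\Lambda^3,\Lambda^3].\tag{17}$$

Let $b'=b-\Lambda^2$. By (X3), the intermediate recentring does not change the final recentred state, except with probability $\mathfrak e$. By (11), the final states lie in $\mathcal G(R)$ with probability $1-\mathfrak e$.

It therefore suffices to prove the following. If $u,w\in\mathcal G(R+3r_0/4)$ satisfy (17), then the laws of $\mathsf RU_{b'}$ started from $u$ and $w$ can be coupled to give twins with probability at least $\Lambda^{-C}$.

**Step 2: contraction.** Let $U$ be the true system started from $u$. Call $\{j:|x_j|\le R+r_0/2\}$ the box. Start $\tilde U$ from $w$, with rates
$$\tilde\lambda_j=g(U_j,\tilde U_j)\ \text{ in the box},\qquad\tilde\lambda_j=f(U_j)\ \text{ outside it},$$
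evaluated at left limits. Thus $|\tilde\lambda_j-\lambda_j|$ is at most $\alpha|D_j|$ in the box, and vanishes outside.

In the box, $|D_j(0)|\le\min(2\delta_0,\delta'e^{\nu|x_j|})$. Apply (15), (16) and Gronwall's lemma, once with weight $1$ and once with weight $e^{\nu|x_j|}$. For $j$ in the box this gives
$$\mathbb E|D_j(t)|\le e^{-2\kappa_0t}\min(2\delta_0,\delta'e^{\nu|x_j|}).\tag{18}$$

Since $\varepsilon\le\delta'$, it follows that (14) is at most $C\delta'^2e^{2\nu|x_j|-2\kappa_0t}$. Let $z(t)$ be the maximum over the box of $e^{-\nu|x_j|}(\mathbb ED_j(t)^2)^{1/2}$. By (13) and Minkowski's inequality,
$$z(t)\le C\delta'e^{-\kappa_0t}+(1-2\kappa_0)\int_0^te^{-(t-s)}z(s)\,ds.$$
Hence
$$\mathbb ED_j(t)^2\le C\delta'^2e^{2\nu|x_j|-2\kappa_0t}.\tag{19}$$

**Step 3: the entropy cost.** With probability $1-\mathfrak e$, the following statements hold in the box for all $t\le b'$.

- By Lemma 3.2, $|U_t-\phi_{X_t}|\le C\delta_0$ and $|X_t|\le1+(|c|+1)t$.
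- By Lemma 3.1, $|\zeta_t|,|\tilde\zeta_t|\le\delta_0$. Hence $|D_j(t)|\le C\delta_0$, by (13) and (16).

On this event, (12) shows that $\tilde\lambda_j=f(\tilde U_j)$ at all sites of the box outside the cone
$$|x_j|\le R_1+1+(|c|+1)t.$$

In the box, both potentials stay above $-1$, so all the rates concerned lie in $[f(-1),1]$, and $f(-1)>0$. Girsanov's theorem for finitely many counting processes [B, Ch. VI] gives a measure $\mathbb Q$ on the history up to time $b'$ under which $\tilde Z_j$ has intensity $f(\tilde U_j(t-))$ in the box. The other $\tilde Z_j$ keep their intensities. The relative entropy is
$$\operatorname{Ent}(\mathbb P|\mathbb Q)=\mathbb E\int_0^{b'}\sum_{j\in\mathrm{box}}\Big(\tilde\lambda_j\log\frac{\tilde\lambda_j}{f(\tilde U_j)}-\tilde\lambda_j+f(\tilde U_j)\Big)dt.$$
Each summand is bounded, and is at most $C(\tilde\lambda_j-f(\tilde U_j))^2\le CD_j^2$. Sites outside the cone contribute $\mathfrak e$. Inside the cone we use (19) and $2\nu(|c|+1)\le\kappa_0$. This gives
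$$\operatorname{Ent}(\mathbb P|\mathbb Q)\le\mathfrak e+C\frac{\delta'^2}{\varepsilon}\int_0^\infty e^{-\kappa_0t}dt\le C\log\Lambda.$$

**Step 4: gluing.** We have three couplings of laws on $\mathbb R^{\mathbb Z}$.

1. Under $\mathbb P$, by (18) and Markov's inequality, $U_{b'}$ and $\tilde U_{b'}$ differ by at most $e^{-2/\varepsilon}$ in the box, with probability $1-\mathfrak e$.
2. The Bretagnolle–Huber inequality [T, Lemma 2.6] says that two laws can be coupled to agree with probability at least $\frac12e^{-\operatorname{Ent}}$. So the laws of $\tilde U_{b'}$ under $\mathbb P$ and $\mathbb Q$ can be coupled to agree with probability at least $\Lambda^{-C}$.
3. Counting processes with predictable intensities and no common jumps are thinnings of independent Poisson measures on an enlarged space [BM; DFH, Prop. 3]. Apply this under $\mathbb Q$, and use Lemma 3.3(i). It couples $\tilde U_{b'}$ with the true system started from $w$, within $e^{-2/\varepsilon}$ on $|x|\le R+r_0/4$, with probability $1-\mathfrak e$.

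Glue these couplings. With probability at least $\Lambda^{-C}$, the two true systems at time $b'$ differ by at most $2e^{-2/\varepsilon}$ on $|x|\le R+r_0/4$, and both satisfy the conclusions of Lemma 3.2 and (11). By (X2), their recentring shifts, which are $O(b)$, differ by at most $\varepsilon$. So the recentred states are twins. ∎

### The corrector

For one run of length $b$, let $\Delta$ be $X_b-X_0-(c+\varepsilon\bar v)b$, truncated to $[-b,b]$. Let
$$\Delta^*=b\wedge\sup_{t\le b}|X_t-X_0-(c+\varepsilon\bar v)t|.$$
Proposition 4.1 and the Burkholder–Rosenthal inequality give, uniformly over $u\in\mathcal G(R_0)$,
$$|\mathbb E_u\Delta|\le C\Lambda^5,\qquad\mathbb E_u\Delta^2=\varepsilon b\varrho^2(1+o(1)),\qquad\mathbb E_u(\Delta^*)^4\le C(\varepsilon b)^2.\tag{20}$$
Here we used that $\varepsilon b\ge\varepsilon^{-1/2}$ exceeds every power of $\Lambda$.

Recentre the process at the times $b,2b,\dots$, relabelling the Poisson measures accordingly. This gives a Markov chain $(Y_k)$ with transition operator $\mathsf P$ and $Y_0=U_0$. Let $\Delta_{k+1}$ and $\Delta^*_{k+1}$ be the variables above for the run started from $Y_k$. Put
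$$F_k(u)=\mathbb E_u\Delta_{k+1}=\mathsf P^kF_0(u).$$

On the event of Lemma 3.2, with $R-r\gg T$, the truncation is inactive and (X3) applies. Hence, for $(k+1)b\le T$,
$$Y_{k+1}=\mathsf RU_{(k+1)b},\qquad\Delta_{k+1}=X_{(k+1)b}-X_{kb}-(c+\varepsilon\bar v)b.\tag{21}$$

**Lemma 5.2.** *If $u,w$ are twins and $k\le b$, then $F_k(u)-F_k(w)=\mathfrak e$.*

*Proof.* Since $(b+1)b\ll R_0$, (21) holds for both initial states with probability $1-\mathfrak e$. Let $u'$ equal $\tau_yw$ at the sites of $[-R_0,R_0]$, and $u$ elsewhere. Compare the systems started from $u$ and $u'$ by Lemma 3.3(ii). Compare those started from $u'$ and $\tau_yw$ by Lemma 3.3(i).

With probability $1-\mathfrak e$, the systems started from $u$ and $\tau_yw$ then differ by at most $2e^{-1/\varepsilon}$ on $[-R_0/2,R_0/2]$, at both times $kb$ and $(k+1)b$. Conclude by (X2), (X3) and (21). ∎

**Proposition 5.3.** *There are a number $c_\varepsilon=c+\varepsilon\bar v+O(\varepsilon^{3/2}\Lambda^5)$ and a function $h$ with $|h|\le2b^2$ such that*
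$$F_0+\mathsf Ph-h=F_b.$$
*On $\mathcal G(2R_0)$ they satisfy $|h|\le\Lambda^C$ and $F_b=(c_\varepsilon-c-\varepsilon\bar v)b+\mathfrak e$.*

*Proof.* Lemmas 5.1 and 5.2, together with (20), give by induction
$$\operatorname{osc}_{\mathcal G(R_0+kr_0)}F_k\le C\Lambda^5(1-\Lambda^{-C})^k+k\mathfrak e,\qquad k\le b.$$
Note that $R_0+br_0\le2R_0$. Let $u_*$ be the state $(\phi(x_j))_j$, and define
$$h=\sum_{k<b}\big(F_k-F_k(u_*)\big),\qquad c_\varepsilon=c+\varepsilon\bar v+F_b(u_*)/b.$$
The identity follows by telescoping, and the bounds on $\mathcal G(2R_0)$ follow from the oscillation estimate. By (11), the chain started from $u_*$ lies in $\mathcal G(R_0)$ at step $b$ with probability $1-\mathfrak e$. So $|F_b(u_*)|\le C\Lambda^5$ by (20). ∎

## 6. Proof of Theorem 1

**The initial layer.** Iterating the mild form of (1) gives
$$\|\Phi_tU_0-\Phi_tu_0\|\le e^{-t}\|U_0-u_0\|+e^{Lt}\big\|W*|U_0-u_0|\big\|.$$
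Fix $d_0\in(0,\delta_0]$. By Lemma 2.3 there is $t_0$ such that, for small $\varepsilon$,
$$\|\Phi_{t_0}U_0-\phi_{\Theta(u_0)+ct_0}\|\le d_0/2.$$

Take $\delta=C_1\sqrt{\varepsilon\log T}$, with $C_1$ so large that $T^6e^{-\kappa\delta^2/\varepsilon}\to0$. Note that $\delta\le C_1\sqrt\gamma$. Apply Lemma 3.2(i) with $V_0=U_0$, $R=4T^5$ and $r=T^5$.

Suppose $\delta e^{Lt_0}\le d_0/20$. Then, with probability tending to one, the state $U_{t_0}$ shifted by $\lfloor\Theta(u_0)+ct_0\rceil$ is within $d_0$ of $\phi$ on $[-2T^5,2T^5]$. We restart from this state by the Markov property. By (X3) and Lemma 3.2, the shift only adds a constant to $X$ up to time $T$. If $\|U_0-\phi\|\to0$, this step is unnecessary.

**Part (a).** Take $d_0=\delta_0$, and choose $\gamma$ small enough for the preceding step. Apply Lemma 3.2(ii) with $R=2T^5$ and $r=T^5$.

For (b) we use the martingale functional central limit theorem [JS, VIII.3.33]. It states that a martingale array converges to $\varrho B$ if its predictable bracket at each time $s$ converges in probability to $\varrho^2s$ and the conditional Lindeberg condition holds. By passing to subsequences, it suffices to treat two cases.

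**Part (b) for $T\le\varepsilon^{-7/4}$.** Here $\delta\to0$, so $d_0$ may be chosen arbitrarily small. By Proposition 4.1,
$$M_{\lfloor sT\rfloor}/\sqrt{\varepsilon T}\Rightarrow\varrho B_s.$$
After division by $\sqrt{\varepsilon T}\ge1$, the remainder in that proposition, together with the error from replacing $c+\varepsilon\bar v$ by $c_\varepsilon$, is at most
$$C\big(d_0+\sqrt\varepsilon\Lambda^3+\varepsilon\sqrt T\Lambda^5\big)=Cd_0+o(1).$$
The fixed time shift $t_0$ does not affect the limit. Let $d_0\downarrow0$.

**Part (b) for $T>\varepsilon^{-7/4}$.** Take $d_0=\delta_0$. By Proposition 5.3,
$$\Xi_{k+1}=\mathbf 1_{Y_k\in\mathcal G(3R_0)}\big(\Delta_{k+1}+h(Y_{k+1})-h(Y_k)-F_b(Y_k)\big)$$
are martingale differences.

When $Y_k\in\mathcal G(3R_0)$, (11) shows that $\Xi_{k+1}=\Delta_{k+1}+O(\Lambda^C)$, except with conditional probability $\mathfrak e$. All these variables are polynomially bounded. By (20), $\Xi_{k+1}$ then has conditional variance $\varepsilon b\varrho^2(1+o(1))$ and conditional fourth moment $O((\varepsilon b)^2)$.

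Decrease $\gamma$ if necessary. By the application of Lemma 3.2 in part (a), with probability tending to one all $Y_k$ with $kb\le T$ lie in $\mathcal G(3R_0)$, and (21) holds. Since $T/b\to\infty$, the martingale theorem gives
$$\frac1{\sqrt{\varepsilon T}}\sum_{k\le sT/b}\Xi_k\Rightarrow\varrho B_s.$$
On the same event, for $nb\le T$,
$$\sum_{k\le n}\Xi_k=X_{nb}-X_0-c_\varepsilon nb+O(\Lambda^C)+n\mathfrak e.$$
For small $\gamma$ we have $T\mathfrak e\to0$. So the errors, including $X_0$, are $o(\sqrt{\varepsilon T})$.

It remains to interpolate between multiples of $b$. For $z>0$, (20) and a union bound give
$$\mathbb P\big(\exists k\le T/b:\ Y_k\in\mathcal G(R_0),\ \Delta^*_{k+1}>z\sqrt{\varepsilon T}\big)\le\frac{Cb}{z^4T}\to0.$$
Also $|c_\varepsilon-c-\varepsilon\bar v|\,b\le C\Lambda^5$. This proves (b). ∎

## 7. Proof of Theorem 2

We may assume $t_f\ge1$. Put $T=t_f/\varepsilon$, $d_0=\|U_0-\phi\|$ and $\delta=\sqrt\varepsilon\Lambda$. Let $U$ be the system without cutoff.

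Define $\tilde U$ with the same initial state and Poisson measures. Its rates are $g(U_j,\tilde U_j)$ in the window $|x_j-ct|\le\ell$, and $a_1$ or $a_2$ outside. We show that, with probability tending to one, $\tilde U$ is the cutoff system up to time $T$.

**The outer half of the window.** By Lemmas 3.1 and 3.2 and Theorem 1, the following holds with probability tending to one. For $t\le T$ and $|x|\le\varepsilon^{-3}$,
$$|U_t-\phi_{X_t}|\le C(d_0+\delta),\qquad|\zeta_t|,|\tilde\zeta_t|\le\delta,\qquad|X_t-ct|\le\ell/4.$$
Since $\phi$ has exponential tails, $|\tilde\lambda_k-\lambda_k|\le C(d_0+\delta)$ at sites outside the window with $|x_k|\le\varepsilon^{-3}$. More distant sites contribute at most $\delta$ to the integral in (13) when $|x_j|\le\varepsilon^{-2}$. All the windows lie in this last region. So (13) and (16) give
$$\sup_{t\le T,\ |x_j|\le\varepsilon^{-2}}|D_j(t)|\le C(d_0+\delta).$$
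By (12), it follows that $\tilde\lambda_j=f(\tilde U_j)$ whenever $\ell/2\le|x_j-ct|\le\ell$.

**The inner half of the window.** Let
$$z=\sup_{j,\,t\le T}e^{-\nu|x_j-ct|}\,\mathbb E|D_j(t)|<\infty.$$
We have $|\tilde\lambda_k-\lambda_k|\le\alpha|D_k|+\mathbf 1_{|x_k-cs|>\ell}$ at time $s$. So (15) and (16) give
$$z\le\frac{1-2\kappa_0}{1-\nu|c|}\,z+Ce^{-\nu\ell}.$$
By (3), $z\le Ce^{-\nu\ell}$. By (12), the expected number of Poisson points between $\tilde\lambda_j$ and $f(\tilde U_j)$, over $|x_j-ct|\le\ell/2$ and $t\le T$, is at most
$$CT\varepsilon^{-1}e^{-\nu\ell/2}\to0.$$

Thus $\tilde U$ obeys the spiking rule of the cutoff model up to time $T$, with probability tending to one. On this event,
$$\sup_{t\le T}\|U_t^\ell-\phi_{X_t}\|_{L^2}^2\le C\ell(d_0+\delta)^2+Ce^{-\kappa\ell}\to0.$$
Take $B^\varepsilon_s=(X_{s/\varepsilon}-cs/\varepsilon-\bar vs)/\varrho$ on this event and $B^\varepsilon=0$ off it. Theorem 1(b) finishes the proof. ∎

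## 8. Proof of Theorem 3

The function $2a-\phi(-x)$ is a normalised front of speed $-c$. By uniqueness, $c=0$ and $\phi-a$ is odd. Hence $m$ and $\phi'$ are even, and $f(\phi)-a$ is odd.

Since $W*(m\phi')=\phi'$, the integral $\int m\phi'S_th$ is constant in $t$. Letting $t\to\infty$ gives $\psi=m\phi'/\int m\phi'^2$. Therefore $\psi(\phi'')=0$ and
$$q(h)=-\int\chi h^2,\qquad\chi=-\frac{f''(\phi)\phi'}{\int m\phi'^2}.$$
The function $\chi$ is odd and nonnegative on $\mathbb R_+$. It is not identically zero, because $f'(a)>f'(a_2)$.

Let $G_s(x,y)=S_sW_y(x)\ge0$. Then $G_s(-x,-y)=G_s(x,y)$. Folding the integrals in the definition of $\bar v$ onto the positive quadrant gives
$$\bar v=\int_0^\infty\!\!\iint_{x,y>0}\chi(x)\big(f(\phi(y))-a\big)\big(G_s(x,y)^2-G_s(-x,y)^2\big)\,dx\,dy\,ds.$$

Consider the cone of nonnegative functions $h$ with $h(x)\ge h(-x)$ for all $x>0$. It contains $W_y$ for $y>0$, and it is preserved by multiplication by $m$. It is also preserved by convolution with $W$, because
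$$W*h(x)-W*h(-x)=\int_0^\infty\big(W(x-z)-W(x+z)\big)\big(h(z)-h(-z)\big)\,dz.$$
Expanding $S_s$ as an exponential series shows that $S_sW_y-e^{-s}W_y$ lies in this cone. Consequently
$$\bar v\ge\frac12\iint_{x,y>0}\chi(x)\big(f(\phi(y))-a\big)\big(W(x-y)^2-W(x+y)^2\big)\,dx\,dy.$$
The integrand is nonnegative, and $f(\phi(y))>a$ for $y>0$. For each $x>0$, the last factor has integral $\int_{-x}^xW^2>0$ over $y>0$. Hence $\bar v>0$. ∎
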